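\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fp}[1]{\hbox{{\rm mod-}}#1}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Fil}{\mathcal F}
\newcommand{\Seq}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Algebraically compact modules and a one-point Ziegler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct, in ZFC, a simple von Neumann regular ring of cardinality $\cont=2^{\aleph_0}$ which has exactly one indecomposable algebraically compact left module, and this module is not $\Sigma$-algebraically compact. Hence the isolation condition can fail, and Ziegler's theorem equating Cantor--Bendixson rank with m-dimension does not extend to all rings. The cardinality is the least possible. The same ring has $2^{\cont}$ indecomposable algebraically compact right modules, so its two Ziegler spectra are not homeomorphic. A second example, of cardinality $\aleph_1$, shows that the Ziegler spectrum need not be sober.
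\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A recurring task in the model theory of modules is to recognize $\Sigma$-algebraic compactness, and related finiteness conditions on pp-definable subgroups, from the way modules decompose. Breaz \cite{B} and \v Saroch \cite{S} did this by means of the inclusion $\Add(M)\subseteq\Prod(M)$, and \v Saroch showed that the validity of this criterion can depend on the cardinality of $M$. The main general tool for the task is the Ziegler spectrum, the space of indecomposable algebraically compact modules; see \cite{Z}, \cite{P1} and \cite{P2}, and Section~\ref{sec:prelim} for the terminology. Its basic theory also contains a restriction on cardinality. The first part of the following theorem is due to Ziegler \cite[\S 8]{Z}, the second to Herzog \cite[\S 4]{H1}.

\begin{thm} \label{t:known} Let $R$ be a countable ring.
\begin{enumerate}
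\item $R$ satisfies the isolation condition. Consequently, the Cantor--Bendixson rank of its Ziegler spectrum equals the m-dimension of its lattice of pp-formulas, and every closed point has finite endolength, hence is $\Sigma$-algebraically compact.
\item The Ziegler spectrum of $R$ is sober. Consequently, elementary duality yields a homeomorphism between the left and the right spectrum, once topologically indistinguishable points are identified.
\end{enumerate}
\end{thm}

Whether countability is needed here is a long-standing question, as is the question whether the left and right spectra are always homeomorphic; see \cite[Sections 5.3 and 5.4]{P2}, where the isolation condition serves as a hypothesis for a number of results. Part (1) also holds if the lattice of pp-formulas has width \cite{Z}, and sobriety holds over Pr\"ufer domains \cite{G}. Ziegler's problems were studied over von Neumann regular rings by Trlifaj \cite{T}. To our knowledge, no counterexample to either part was known, even under additional axioms of set theory.

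We show in ZFC that both parts fail for uncountable rings. Our main result is

\begin{thm} \label{t:intro} There is a simple, non-artinian, von Neumann regular ring of cardinality $\cont$ whose left Ziegler spectrum has one point and whose right Ziegler spectrum has $2^{\cont}$ points.
\end{thm}

This ring violates every assertion of Theorem~\ref{t:known}(1), while all rings of smaller cardinality satisfy the isolation condition (Section~\ref{sec:ring}). The counterexample to part (2) is much simpler and independent of the rest (Section~\ref{sec:sober}).

The ring is obtained by repeatedly adjoining a universal isomorphism between two descending chains of projective modules (Section~\ref{sec:flags}). This is a variant of the universal constructions of Bergman \cite{Be} and Dicks \cite{D}. Our treatment of finitely presented modules is in the spirit of \AA berg's coherence theorem \cite{A} and of Stallings' foldings \cite{St}. The plan of making irreducible representations isomorphic while keeping them irreducible comes from the work of Akemann and Weaver \cite{AW} on Naimark's problem, which uses Jensen's diamond. We need no prediction principle, because our extensions preserve all the relevant simple objects at once.

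\smallskip

We do not know whether the isolation condition can fail for a finite-dimensional algebra over an uncountable field.

\section{Preliminaries}
\label{sec:prelim}

Rings are associative with $1$, and modules are right modules if no side is mentioned. By $\fp R$ we denote the category of finitely presented $R$-modules.

A \emph{pp-pair} $\varphi/\psi$ consists of pp-formulas $\psi\leq\varphi$ in the same free variables. The points of the (right) \emph{Ziegler spectrum} of $R$ are the isomorphism types of indecomposable algebraically compact modules. The sets $(\varphi/\psi)=\{N\mid\psi(N)\neq\varphi(N)\}$ form a basis of its topology. For a closed set $\mathbf X$, a pair is \emph{$\mathbf X$-minimal} if it is a two-element interval in the lattice of pp-formulas modulo equivalence on $\mathbf X$. The \emph{isolation condition} says that whenever $N$ is an isolated point of a closed set $\mathbf X$, we have $\{N\}=(\varphi/\psi)\cap\mathbf X$ for some $\mathbf X$-minimal pair. The \emph{m-dimension} of a modular lattice is computed by repeatedly collapsing the intervals of finite length. In particular, it is undefined for a nontrivial lattice without two-element intervals.

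We call a space \emph{sober} if each irreducible closed set is the closure of a point, not necessarily unique. \emph{Elementary duality} $D$ of pp-formulas induces an isomorphism between the lattices of open sets of the right and the left spectrum, sending $(\varphi/\psi)$ to $(D\psi/D\varphi)$; see \cite[\S 4]{H1}.

\smallskip

Let $R$ be right coherent. We shall use the category $\mathrm{Pro}(\fp R)$ of pro-objects of the abelian category $\fp R$. Its opposite is a locally coherent Grothendieck category whose finitely presented objects form $(\fp R)^{\rm op}$; see \cite{CB}.

\begin{defn} A \emph{germ} over $R$ is a subobject $W\leq Y$, taken in $\mathrm{Pro}(\fp R)$, of a module $Y\in\fp R$. We write $\Fil(W)$ for the filter of all finitely generated submodules $Z\subseteq Y$ with $W\leq Z$.
\end{defn}

The following are the duals of standard facts on finitely generated objects.
\begin{enumerate}
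\item[(G1)] $W$ is the intersection of $\Fil(W)$, and every filter of finitely generated submodules of $Y$ has the form $\Fil(W)$. If the intersection of a family of subobjects of $Y$ lies in a finitely generated submodule $Z$, then so does the intersection of a finite subfamily.
\item[(G2)] $\Hom(W,V)=\varinjlim_{Z\in\Fil(W)}\Hom_R(Z,V)$ for $V\in\fp R$. For any germ $U$, we have $\Hom(U,W)=\bigcap_{Z\in\Fil(W)}\Hom(U,Z)$.
\item[(G3)] Every nonzero germ has a simple subobject.
\item[(G4)] $W$ belongs to $\fp R$ if and only if $\Fil(W)$ is principal. A germ which is an epimorphic image of an object of $\fp R$ belongs to $\fp R$.
\end{enumerate}
If $R$ is von Neumann regular, then $\Hom_R(-,R)$ extends to a duality between $\mathrm{Pro}(\fp R)$ and the category of all left $R$-modules. Germs correspond to finitely generated left modules. A germ $W\leq R$ corresponds to $R/I$, where $I$ is the union of the left annihilators of the members of $\Fil(W)$. We use germs because the intermediate rings in our construction need not be regular.

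\smallskip

From now on, $k$ is a \emph{countable algebraically closed} field, and algebras are $k$-algebras.

\begin{defn} An extension $R\subseteq R'$ of right semihereditary algebras is \emph{good} if $R'$ is faithfully flat as a left $R$-module, and all finitely generated $R$-submodules of finitely presented $R'$-modules are finitely presented over $R$.
\end{defn}

Good extensions are closed under composition. For a good extension, every $R$-module $Y$ embeds in $TY=Y\otimes_RR'$. The functor $T$ extends to an exact functor on pro-objects, which we also denote by $-\otimes R'$. The filter $\Fil(TW)$ is generated by the modules $TZ$ with $Z\in\Fil(W)$. It follows that $T$ is faithful on germs, that it reflects inclusions of subobjects, and that $W\in\fp R$ if and only if $TW\in\fp{R'}$.

\begin{lem} \label{l:core} Let $R\subseteq R'$ be good, $Y\in\fp R$, and let $Z'$ be a finitely generated submodule of $TY$. Then $Z=Z'\cap Y$ is finitely generated, and $TW\not\leq Z'/TZ$ for every nonzero germ $W\leq Y/Z$.
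\end{lem}

\begin{proof} The module $Y/Z$ embeds in $TY/Z'$, so it is finitely presented. If $TW\leq Z'/TZ$, then $TU\subseteq Z'$ for some $U/Z\in\Fil(W)$. Hence $U=Z$ and $W=0$.
\end{proof}

\begin{defn} A \emph{line} over $R$ is a simple germ $W\notin\fp R$ with $\End(W)=k$. If a division algebra $\Delta$ acts on a nonzero germ $W$ by endomorphisms, then $W$ is \emph{$\Delta$-simple} provided that $0$ and $W$ are its only $\Delta$-invariant subobjects.
\end{defn}

Lines descend along good extensions: if $TW$ is a line, then so is $W$. The same holds for simple germs.

\begin{lem} \label{l:crit} Let $W\leq Y$ be a nonzero germ.
\begin{enumerate}
\item Assume $W\notin\fp R$. Then $W$ is a line if and only if, for every finitely generated $Z\subseteq Y^2$, the germ $W^2\cap Z$ has the form $W\otimes_kE$ for a subspace $E\subseteq k^2$.
\item If $W$ is $\Delta$-simple and $f:W\to V$ is a nonzero morphism of germs, then $(f\delta_1,\dots,f\delta_r):W\to V^r$ is a monomorphism for some $\delta_1,\dots,\delta_r\in\Delta$. Conversely, if $\Delta$ acts on $W$ and this conclusion holds for all nonzero projections $W\to Y/Z$ with $Z$ finitely generated, then $W$ is $\Delta$-simple.
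\end{enumerate}
\end{lem}

\begin{proof} (1) If $W$ is a line, then all subobjects of the semisimple object $W^2$ have the stated form. Conversely, the condition implies by (G1) that all subobjects of $W^2$ have this form. Apply this to $U\oplus0$ for $U\leq W$, and to the graphs of endomorphisms of $W$.

(2) The subobject $\bigcap_{\delta\in\Delta}\Ker(f\delta)$ is proper and invariant, hence zero, and we use (G1). Conversely, a proper invariant subobject $U$ is killed by some nonzero projection $f:W\to Y/Z$. It is then killed by all $f\delta$, so $U=0$.
\end{proof}

\begin{lem} \label{l:limit} Let $R'$ be the union of a chain $\langle R_\alpha\mid\alpha<\gamma\rangle$ in which all inclusions are good. Then $R'$ is right semihereditary, and each $R_\alpha\subseteq R'$ is good. If $W$ is a germ over $R_0$ such that all $W\otimes R_\alpha$ are lines, then $W\otimes R'$ is a line. The same holds for $\Delta$-simplicity, if $\Delta$ acts on $W$.
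\end{lem}

\begin{proof} For an $R_\alpha$-module $M$, the module $M\otimes R'$ is the directed union of the modules $M\otimes R_\beta$, $\beta\geq\alpha$. This gives faithful flatness. Every finitely generated right ideal of $R'$, and every finitely presented $R'$-module, is induced from some $R_\beta$. The first assertion follows. For the rest, use Lemma~\ref{l:crit}: each submodule $Z$ to be tested is induced from some $R_\beta$.
\end{proof}

\section{Adjoining an isomorphism between two flags}
\label{sec:flags}

Throughout this section, $R$ is a right semihereditary algebra.

\begin{defn} A \emph{flag} of length $l$, where $1\leq l\leq\omega$, is a strictly descending chain $X=\langle X_m\mid m<l\rangle$ of nonzero finitely generated projective modules. It is \emph{split} if each $X_{m+1}$ is a direct summand of $X_m$. If $l=\omega$, then $X_\infty\leq X_0$ denotes the germ whose filter is generated by the $X_m$. If $l$ is finite, we put $X_\infty=0$.

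A \emph{pair of flags} consists of two flags $X,X'$ of the same length such that $X'$ is split. The corresponding \emph{flag extension} $R\langle X\cong X'\rangle$ is the universal algebra $R'$ equipped with a homomorphism $R\to R'$ and with isomorphisms $X_m\otimes_RR'\cong X'_m\otimes_RR'$, $m<l$, commuting with the transition maps.
\end{defn}

To construct $R'$, represent the projective modules by idempotent matrices, adjoin the entries of the isomorphisms and of their inverses, and impose the required matrix equations. This takes countably many generators and relations. We fix $X$, $X'$ and $R'$, and write $T=-\otimes_RR'$.

Let $\Seq$ be the category of sequences $H=(H_0\to H_1\to\cdots)$ of $k$-spaces indexed by $m<l$. Let $P_m$ be the projective object with $\Hom(P_m,H)=H_m$. Viewing the objects of $\Seq$ as graded $k[x]$-modules, we see that the finitely generated ones are noetherian, and that they are finite direct sums of objects $P_m$ and $P_m/P_n$, $m<n<l$.

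The functor $GM=(\Hom_R(X_m,M))_{m<l}$ from $R$-modules to $\Seq$ is exact and preserves direct limits. Its left adjoint $F$ is the tensor product with the diagram $X$, so $FP_m=X_m$ and $F(P_m/P_n)=X_m/X_n$. As the maps $X_n\to X_m$ are injective, the first derived functor of $F$ vanishes on finitely generated objects. Hence $F$ is exact. As the flag descends strictly, $F$ kills no nonzero object, and therefore the unit $H\to GFH$ is always a monomorphism. We define $G'$ and $F'$ from $X'$ in the same way. For finitely generated $H$, the module $FH$ is finitely presented, and $F'H$ is finitely generated projective.

By the presentation of $R'$, an $R'$-module is the same thing as an $R$-module $M$ together with an isomorphism $\theta:GM\to G'M$ in $\Seq$.

\begin{defn} A \emph{partial module} $(V,H)$ consists of an $R$-module $V$, an object $H\in\Seq$, and monomorphisms $a:H\to GV$ and $b:H\to G'V$. Morphisms and exact sequences of partial modules are defined componentwise. An $R$-linear map $p$ from $V$ to an $R'$-module is \emph{compatible} if $\theta\circ Gp\circ a=G'p\circ b$.
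\end{defn}

\begin{lem} \label{l:completion} Every partial module has a universal compatible map $V\to C(V,H)$ to an $R'$-module. This map is injective, and the functor $C$ preserves short exact sequences. If $V\in\fp R$, then all finitely generated $R$-submodules of $C(V,H)$ are finitely presented.
\end{lem}

\begin{proof} Let $V^+$ be the pushout of the monomorphism $F'a:F'H\to F'GV$ along the map $F'H\to V$ adjoint to $b$. We get a natural exact sequence
\begin{equation} \label{e:plus} 0\to V\to V^+\to F'(GV/aH)\to0. \end{equation}
Put $H^+=GV$, let $a^+:GV\to GV^+$ be the inclusion, and let $b^+:GV\to G'V^+$ be adjoint to $F'GV\to V^+$. Then $b^+a=b$, and the map $GV/aH\to G'(V^+/V)$ induced by $b^+$ is the unit of the adjunction. So $b^+$ is a monomorphism, and $(V^+,H^+)$ is a partial module extending $(V,H)$.

A compatible map $p:V\to M$ has a unique compatible extension to $V^+$: on $F'GV$ it must be the map adjoint to $\theta\circ Gp$, and this agrees with $p$ on $F'H$. Moreover, $(V,H)\mapsto GV/aH$ preserves short exact sequences by the $3\times3$ lemma. By \eqref{e:plus}, so does $(V,H)\mapsto(V^+,H^+)$.

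There is a symmetric operation with the roles of $X$ and $X'$ exchanged. Perform the two operations alternately $\omega$ times and take the union. In the union, both $a$ and $b$ are isomorphisms, so $\theta=ba^{-1}$ makes it an $R'$-module $C(V,H)$. All assertions but the last one follow.

The class of $R$-modules whose finitely generated submodules are finitely presented is closed under extensions and directed unions, and it contains $\fp R$ by coherence. Hence it contains all values of $F$ and $F'$, and \eqref{e:plus} gives the last assertion.
\end{proof}

We record three consequences. First, $C(V,0)=TV$. Second, for $K\in\Seq$ the two units make $(FK\oplus F'K,K)$ a partial module. A compatible map on it is freely determined by its restriction to either summand, so
\begin{equation} \label{e:free} TFK\cong C(FK\oplus F'K,K)\cong TF'K. \end{equation}
Third, let $U$ be a submodule of $V$. Then
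\begin{equation} \label{e:closed} a^{-1}(GU)=b^{-1}(G'U)=K\quad\Longrightarrow\quad C(U,K)\to C(V,H)\text{ is injective}. \end{equation}
Indeed, the hypothesis says that $(V/U,H/K)$ is a partial module, and $C$ is exact.

\begin{lem} \label{l:finite} Let $M\in\fp{R'}$. There are a finitely presented $R$-submodule $V\subseteq M$ and a finitely generated $H\subseteq GV\cap\theta^{-1}(G'V)$ such that $M=C(V,H)$, where $a$ is the inclusion and $b$ is the restriction of $\theta$. We may require that $V$ contains finitely many given elements of $M$, and $H$ finitely many given elements of $GM$.
\end{lem}

\begin{proof} By a \emph{presentation} of an $R'$-module $N$ we mean a module $V\in\fp R$, a finitely generated $H\in\Seq$, arbitrary morphisms $a:H\to GV$ and $b:H\to G'V$, and a universal compatible map $p:V\to N$. Free modules of finite rank have presentations with $H=0$.

Given a presentation and $h\in(GV)_m$, replace $V$ by $V\oplus X'_m$ and $H$ by $H\oplus P_m$. Let $a$ send the generator of $P_m$ to $h$, let $b$ send it to the inclusion of $X'_m$, and extend $p$ by $\theta(ph)$. This is again a presentation of $N$. There is a symmetric move for $h\in(G'V)_m$. The images $p(V)$ obtained by finitely many moves form a directed family. Its union is stable under $\theta$ and $\theta^{-1}$, since a map from $X_m$ or $X'_m$ to the union lifts to one of the modules $V$. So the union is an $R'$-submodule, and by universality it equals $N$.

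Thus finitely many moves put any finite subset of $N$ into $p(V)$, and any finitely many elements of $GN$ into the image of $H$. Factoring out finitely many elements of $V$, we see that the quotient of $N$ by a finitely generated submodule has a presentation. In particular, $M$ has a presentation which accounts for the given elements.

For this presentation, put $K=a^{-1}(G\Ker p)$. As $\theta$ is bijective, we also have $K=b^{-1}(G'\Ker p)$. Since $H$ is noetherian, there is a finitely generated $U\subseteq\Ker p$ with $aK\subseteq GU$ and $bK\subseteq G'U$. Then $(V/U,H/K)$ is a partial module which still presents $M$. By Lemma~\ref{l:completion}, $V/U$ embeds in $M$.
\end{proof}

\begin{prop} \label{p:good} The algebra $R'$ is right semihereditary, and $R\subseteq R'$ is good.
\end{prop}

\begin{proof} By Lemma~\ref{l:completion}, $T$ is exact and $V$ embeds in $TV$. So $R'$ is a faithfully flat extension of $R$. Let $M=C(V,H)$ be as in Lemma~\ref{l:finite}. By Lemma~\ref{l:completion}, its finitely generated $R$-submodules are finitely presented.

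Put $\widetilde V=FH\oplus F'H$. The map $\widetilde V\to V$ adjoint to $a$ and $b$ yields an exact sequence of partial modules
$$0\to(\widetilde V,0)\to(V,0)\oplus(\widetilde V,H)\to(V,H)\to0.$$
Applying $C$ and \eqref{e:free}, we get an exact sequence $0\to(TF'H)^2\to TV\oplus TF'H\to M\to0$. Here $TF'H$ is projective, and $TV$ has projective dimension at most $1$. Hence every $M\in\fp{R'}$ has projective dimension at most $1$, so $R'$ is right semihereditary.
\end{proof}

We next examine how germs over $R$ sit in a module $M=C(V,H)$ as in Lemma~\ref{l:finite}. Put $H'=\theta H$. If $l=\omega$, choose $n_0$ such that $H_m\to H_{m+1}$ is bijective for all $m\geq n_0$, and put
$$H_\infty=\varinjlim H_m\subseteq\Hom(X_\infty,V),\qquad H'_\infty=\varinjlim H'_m\subseteq\Hom(X'_\infty,V).$$
If $l$ is finite, put $n_0=l$ and $H_\infty=H'_\infty=0$. Let $I=\{m\mid m<n_0\}\cup\{\infty\}$. For a germ $W\leq V$ and $m\in I$, define
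$$H_m(W)=H_m\cap\Hom(X_m,W),\qquad H'_m(W)=H'_m\cap\Hom(X'_m,W).$$
The set $I$ is finite, and all $H_m$, $H'_m$ are finite-dimensional. So (G2) shows that for all sufficiently small $U\in\Fil(W)$,
\begin{equation} \label{e:stable} H_m(U)=H_m(W)\quad\text{and}\quad H'_m(U)=H'_m(W)\quad\text{for all }m\in I. \end{equation}

\begin{lem} \label{l:trans} If $H_m(W)=H'_m(W)=0$ for all $m\in I$, then the canonical morphism $TW\to M$ is a monomorphism.
\end{lem}

\begin{proof} Take $U$ as in \eqref{e:stable}. For $n_0\leq m<l$, the maps $H_m\to H_\infty$ and $H'_m\to H'_\infty$ are injective. Hence $H\cap GU=0$ and $H'\cap G'U=0$. By \eqref{e:closed}, $TU$ embeds in $M$.
\end{proof}

The following proposition is the key to the construction. Note that its first part makes no assumption on the flags.

\begin{prop} \label{p:preserve} Let $W\leq Y$ be a germ over $R$.
\begin{enumerate}
\item If $W$ is $\Delta$-simple and $\Delta\neq k$, then $TW$ is $\Delta$-simple.
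\item If $W$ is a line and $\Hom(X_\infty,W)=\Hom(X'_\infty,W)=0$, then $TW$ is a line.
\item If $W$ is a line, and $X_\infty$, $X'_\infty$ are non-isomorphic lines, then $TW$ is a line.
\end{enumerate}
\end{prop}

\begin{proof} We verify the criteria of Lemma~\ref{l:crit}.

(1) Let $f:TW\to M=TY/Z'$ be a nonzero projection. Write $M=C(V,H)$, where $V$ contains the image of $Y$. The resulting morphism $f_0:W\to V$ is nonzero, so some $(f_0\delta_1,\dots,f_0\delta_r)$ embeds $W$ in $V^r$. We regard $W$ as a subobject of $V^r$ and form the spaces $H_m(W)$, $H'_m(W)$ with respect to $M^r=C(V^r,H^r)$.

Choose $t\in\Delta\setminus k$. It is transcendental, since $k$ is algebraically closed. Thus $\Hom(X_m,W)$ and $\Hom(X'_m,W)$ are $k(t)$-spaces. A finite-dimensional $k$-subspace $E$ of a $k(t)$-space satisfies $t^nE\cap E=0$ for all large $n$: clear denominators and compare degrees. Fix $n$ which works for all $H_m(W)$ and $H'_m(W)$, $m\in I$. Then the graph of $t^n$ in $V^r\oplus V^r$ satisfies the hypothesis of Lemma~\ref{l:trans} for $M^{2r}$. Hence the morphism $TW\to M^{2r}$ with components $f\delta_i$ and $f\delta_it^n$ is a monomorphism.

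(2) Let $M=TY^2/Z'=C(V,H)$, where $V$ contains the image of $Y^2$. The image $W_1$ of $W^2$ in $V$ is a direct sum of copies of $W$. It receives no nonzero morphism from $X_\infty$ or $X'_\infty$ by the hypothesis, and none from $X_m$ or $X'_m$, $m<l$, by (G4). By Lemma~\ref{l:trans}, $TW_1$ embeds in $M$. So $TW^2\cap Z'=T\Ker(W^2\to V)$, which has the required form.

(3) Put $L=X_\infty$ and $L'=X'_\infty$. By (2), and since $TL\cong TL'$, it suffices to treat $W=L$. Let $M=TX_0^2/Z'$. Write $M=C(V,H)$ so that $H_0$ contains the two coordinate maps $X_0\to M$. Let $E\subseteq H_\infty$ be the span of their restrictions to $L$. Among the two maps, choose $g_1,\dots,g_s$ whose restrictions form a basis of $E$. Then $L^2\to V$ is the composite of an epimorphism $L^2\to L^s$, given by a matrix over $k$, and of $g=(g_1,\dots,g_s):L^s\to V$. It suffices to show that $TL^s\to M$ is a monomorphism.

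Put $g'_i=\theta g_i$. The restrictions of the $g'_i$ to $L'$ form a basis of $E'=\theta E\subseteq H'_\infty$. As $L$ and $L'$ are non-isomorphic lines, $(g,g'):L^s\oplus L'^s\to V$ is a monomorphism. Denote its image by $U_\infty$. By (G1), there is $n_1\geq n_0$ such that $(g,g')$ is injective on $X_{n_1}^s\oplus (X'_{n_1})^s$. For $n\geq n_1$, let $U_n$ be the image of $X_n^s\oplus (X'_n)^s$. These modules generate $\Fil(U_\infty)$. We have $H_\infty(U_\infty)=E$ and $H'_\infty(U_\infty)=E'$, while $H_m(U_\infty)=H'_m(U_\infty)=0$ for $m<n_0$ by (G4). By \eqref{e:stable}, we can fix $n>n_1$ such that the same equalities hold for $U_n$.

Let $K\cong P_n^s$ be the subobject of $H$ generated by the maps $g_i\restriction X_n$. We claim that $H\cap GU_n=K$. One inclusion is clear. Let $0\neq h\in H_m$ satisfy $h(X_m)\subseteq U_n$. Then $m\geq n_0$, and the restriction of $h$ to $L$ lies in $E$. Hence $h=\sum_i\lambda_ig_i\restriction X_m$ with $\lambda_i\in k$ not all zero. If $m<n$, pick $x\in X_{n-1}\setminus X_n$. The choice of $n_1$ then gives $h(x)\notin U_n$, a contradiction. So $m\geq n$ and $h\in K_m$, which proves the claim. Symmetrically, $H'\cap G'U_n=\theta K$.

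By \eqref{e:closed}, $C(U_n,K)$ embeds in $M$. But $(U_n,K)\cong(FK\oplus F'K,K)$, so $C(U_n,K)$ is $TX_n^s$ by \eqref{e:free}. Therefore $TL^s$ embeds in $M$.
\end{proof}

\section{A ring with one indecomposable algebraically compact module}
\label{sec:ring}

\begin{defn} A pair of flags $X,X'$ is \emph{admissible} if either
\begin{enumerate}
\item neither $X_\infty$ nor $X'_\infty$ has a line as a quotient, or
\item $X_\infty$ and $X'_\infty$ are non-isomorphic lines.
\end{enumerate}
\end{defn}

All pairs of finite length are admissible. Let $\Theta$ be the ordinal product $\cont\cdot\omega_1$. We define a continuous chain of algebras $\langle A_\alpha\mid\alpha\leq\Theta\rangle$, starting with $A_0=k$.

For $\alpha<\cont$, let $A_{\alpha+1}$ be the flag extension of length one with $X_0=X'_0=A_\alpha$. Thus $A_{\cont}$ is the group algebra of a free group of rank $\cont$.

For $1\leq\xi<\omega_1$, list all pairs of flags over $A_{\cont\cdot\xi}$ in order type $\cont$. This is possible, since the algebra has cardinality $\cont$ and a pair is described by countably many matrices. At the step $\alpha=\cont\cdot\xi+\eta$, where $\eta<\cont$, consider the pair over $A_\alpha$ induced by the $\eta$th pair on the list. If it is admissible, let $A_{\alpha+1}$ be the corresponding flag extension. Otherwise, let $A_{\alpha+1}=A_\alpha$.

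Put $A=A_\Theta$, so $|A|=\cont$. By Proposition~\ref{p:good} and Lemma~\ref{l:limit}, all the algebras are right semihereditary and all the inclusions are good. We have the following.
\begin{enumerate}
\item[(A1)] If $W$ is a line over $A_\alpha$, then $W\otimes A$ is a line.
\item[(A2)] For every pair of flags over $A$, there are arbitrarily large $\alpha<\Theta$ such that the pair is induced by the one considered at step $\alpha$.
\item[(A3)] $A$ is von Neumann regular, and $P\cong P^2$ for every $P\in\fp A$.
\end{enumerate}
Here (A1) follows from Proposition~\ref{p:preserve} and Lemma~\ref{l:limit}. For (A2), use $\mathrm{cf}(\Theta)>\omega$ and faithful flatness. For (A3), let $0\neq Z\subsetneq A$ be a finitely generated right ideal. Applying (A2) to the flags $A\supset Z$ and $A^2\supset A\oplus0$, we see that $Z$ is a direct summand. So $A$ is regular. Each nonzero $P\in\fp A$ is then projective, and we apply (A2) to the flags $P$ and $P^2$ of length one.

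\smallskip

We need (A1) also for countable subalgebras which are not initial segments of the chain. The algebra $A$ is presented by the generators and relations of all the steps. For $J\subseteq\Theta$, let $A_J$ be the algebra presented by the generators and relations of the steps in $J$, provided that these relations involve no other generators. If $J$ is an ordinal, this agrees with the previous notation.

\begin{lem} \label{l:closed} There are countable sets $s(\alpha)\subseteq\alpha$, $\alpha<\Theta$, with the following property. Call $J\subseteq\Theta$ \emph{closed} if $s(\alpha)\subseteq J$ for all $\alpha\in J$. Then $A_J$ is defined for every closed $J$. If $J\subseteq J'$ are closed, then the algebras $A_{J\cup(J'\cap\alpha)}$, $\alpha\leq\Theta$, form a continuous chain in which each step is trivial or a flag extension. In particular, $A_J\subseteq A_{J'}$ is good.
\end{lem}

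\begin{proof} We shall choose $s(\alpha)$ closed and such that the pair of flags used at step $\alpha$ is induced from a pair over $A_{s(\alpha)}$. The relations of this step are then written over $A_{s(\alpha)}$. For trivial steps, we put $s(\alpha)=\emptyset$.

Assume that this has been done for all $\alpha<\gamma$, and that the assertion holds for closed subsets of each $\alpha<\gamma$. Let $J\subseteq\gamma$ be closed. For $\alpha\in J$, the extension $A_{s(\alpha)}\subseteq A_{J\cap\alpha}$ is good. So the flags of step $\alpha$, if any, induce a pair of flags over $A_{J\cap\alpha}$, and $A_{J\cap(\alpha+1)}$ is the corresponding flag extension. By Proposition~\ref{p:good} and Lemma~\ref{l:limit}, all extensions $A_{J\cap\alpha}\subseteq A_J$ are good.

Now let $J\subseteq J'\subseteq\gamma$ be closed, and put $J_\alpha=J\cup(J'\cap\alpha)$. For $\alpha\in J'\setminus J$, both extensions $A_{s(\alpha)}\subseteq A_{J_\alpha\cap\alpha}\subseteq A_{J_\alpha}$ are good, by the inductive hypothesis and the preceding paragraph. So $A_{J_{\alpha+1}}$ equals $A_{J_\alpha}$ or is a flag extension of it. This proves the assertion for closed subsets of $\gamma$.

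Finally, $A_\gamma$ is the countably directed union of the $A_J$, where $J\subseteq\gamma$ is countable and closed. If $\gamma<\Theta$ is a nontrivial step, let $s(\gamma)$ be such a set $J$ for which $A_J$ contains the entries of the matrices describing the two flags and the splittings. By faithful flatness, these matrices describe a pair of flags over $A_J$.
\end{proof}

A pair which is admissible over $A_\alpha$ is not known a priori to be admissible over $A_{J\cup\alpha}$. The next proof gets around this.

\begin{prop} \label{p:lines} If $J$ is closed and $W$ is a line over $A_J$, then $W\otimes A$ is a line.
\end{prop}

\begin{proof} Suppose not. By Lemma~\ref{l:limit}, there is $\alpha$ such that $W'=W\otimes B$ is a line over $B=A_{J\cup\alpha}$, but $W\otimes A_{J\cup(\alpha+1)}$ is not a line. By Proposition~\ref{p:preserve}(2), there is a nonzero morphism $X_\infty\otimes B\to W'$, where $X$ is one of the two flags over $A_\alpha$ used at step $\alpha$. Let $W'\leq Y\in\fp B$, and represent this morphism by a map $h:X_m\otimes B\to Y$.

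Apply Lemma~\ref{l:core} to the good extension $A_\alpha\subseteq B$ and to $Z'=\Ker h$. Put $Z=Z'\cap X_m$. The image of $X_\infty$ in $X_m/Z$ is nonzero, so it contains a simple germ $L$ over $A_\alpha$. By Lemma~\ref{l:core}, $h$ induces a nonzero morphism $L\otimes B\to W'$. This is an epimorphism, so $L\notin\fp{A_\alpha}$ by (G4).

Assume that $\Delta=\End(L)$ differs from $k$. By Lemma~\ref{l:closed}, Proposition~\ref{p:preserve}(1) and Lemma~\ref{l:limit}, $L\otimes B$ is $\Delta$-simple. By Lemma~\ref{l:crit}(2), it embeds in a finite power of $W'$, so it is itself a finite power of $W'$. Its endomorphism algebra is therefore finite-dimensional over $k$. This is impossible, as it contains $\Delta$.

Thus $L$ is a line over $A_\alpha$, and $L\otimes A$ is a line by (A1). By descent, $L\otimes B$ is simple, so $L\otimes B\cong W'$. Hence $W\otimes A\cong L\otimes A$ is a line, a contradiction.
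\end{proof}

If $J$ is countable and closed, then $A_J$ is countable. It has only countably many finitely presented modules, up to isomorphism, and countably many maps between them. This permits closing-off arguments of length $\omega$ in the next two proofs.

\begin{prop} \label{p:simple} Every simple germ $Q$ over $A$ is a line, and $\Fil(Q)$ has a countable base. Any two simple germs over $A$ are isomorphic.
\end{prop}

\begin{proof} By (A3), $Q\notin\fp A$, and we may assume $Q\leq A^n$. For closed $J$, let $Q_J\leq A_J^n$ be the germ with the filter $\{Z\mid Q\leq Z\otimes A\}$. Then $Q\leq Q_J\otimes A$. Choose a countable closed $J$ such that the following hold for all finitely generated $Z\subseteq A_J^n$.
\begin{enumerate}
\item[(i)] If $Z\notin\Fil(Q_J)$, then $Z\cap Z_1=0$ for some $Z_1\in\Fil(Q_J)$.
\item[(ii)] If $Z\in\Fil(Q_J)$, then $Z_1\subsetneq Z$ for some $Z_1\in\Fil(Q_J)$.
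\item[(iii)] If $Z\in\Fil(Q_J)$ and $h:Z\to A_J^n$ satisfies $(h\otimes A)(Q)\not\leq Q$, then $(h\otimes A)(Q)\not\leq Z_1\otimes A$ for some $Z_1\in\Fil(Q_J)$.
\end{enumerate}
This is possible because each requirement has a witness in $\Fil(Q)$, and each such witness is induced from a countable closed set.

By (i) and (ii), $Q_J$ is simple and not in $\fp{A_J}$. By (iii), $Q$ is a $\Delta$-invariant subobject of $Q_J\otimes A$, where $\Delta=\End(Q_J)$. If $\Delta=k$, then $Q_J\otimes A$ is a line by Proposition~\ref{p:lines}. If $\Delta\neq k$, then $Q_J\otimes A$ is $\Delta$-simple by Lemma~\ref{l:closed}, Proposition~\ref{p:preserve}(1) and Lemma~\ref{l:limit}. In both cases $Q=Q_J\otimes A$. So $\Fil(Q)$ has a countable base, and $Q=X_\infty$ for a flag $X$ of length $\omega$. This flag is split, as $A$ is regular.

Suppose that $\Delta\neq k$. By (A2), the pair $X$, $X\oplus X$ is considered at a step $\alpha$ with $J\subseteq\alpha$. The germ over $A_\alpha$ which induces $Q$ is $Q_J\otimes A_\alpha$. It is simple by descent, and it is not a line. So the pair is admissible, and $Q\cong Q^2$, which is absurd. Hence $Q$ is a line.

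Finally, let $X_\infty$ and $X'_\infty$ be two lines over $A$. At a step where the pair $X,X'$ is considered, the two germs are lines by descent. Either they are already isomorphic, or the pair is admissible and the step makes them isomorphic.
\end{proof}

\begin{prop} \label{p:countable} For every germ $Q\leq A$, the filter $\Fil(Q)$ has a countable base.
\end{prop}

\begin{proof} By (G3) and Proposition~\ref{p:simple}, every nonzero germ over $A$ has a nonzero subobject whose filter has a countable base. So we can find a countable closed $J$ with the following property. For each finitely generated right ideal $Z$ of $A_J$ with $Q\not\leq Z\otimes A$, there is a nonzero germ $L_Z\leq A_J/Z$ such that $L_Z\otimes A$ is contained in the image of $Q$ in $(A_J/Z)\otimes A$.

Let $Z'\in\Fil(Q)$ and $Z=Z'\cap A_J$. By Lemma~\ref{l:core}, $Z$ is finitely generated. If $Q\not\leq Z\otimes A$, then $L_Z\otimes A\leq Z'/(Z\otimes A)$, contrary to the same lemma. Thus $Q\leq Z\otimes A\subseteq Z'$. So $\Fil(Q)$ has a base induced from the countable algebra $A_J$.
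\end{proof}

We can now prove Theorem~\ref{t:intro}, in a more detailed form.

\begin{thm} \label{t:main} The algebra $A$ is simple, von Neumann regular, not artinian, and of cardinality $\cont$. Moreover:
\begin{enumerate}
\item Every left ideal of $A$ is countably generated.
\item Up to isomorphism, there is a unique simple left $A$-module $S$, and its injective hull $E(S)$ is the only indecomposable algebraically compact left $A$-module.
\item There are exactly $2^{\cont}$ isomorphism types of indecomposable algebraically compact right $A$-modules.
\end{enumerate}
\end{thm}

\begin{proof} By (A3), $A$ is regular and not artinian. We use the duality between germs and finitely generated left modules. Proposition~\ref{p:countable} gives (1), and Proposition~\ref{p:simple} gives the uniqueness of $S$. A regular ring has zero Jacobson radical, so $S$ is faithful. Every proper two-sided ideal annihilates some simple left module, and is therefore zero.

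Over a regular ring all embeddings are pure, so the algebraically compact modules are the injective ones. Let $U$ be a nonzero cyclic submodule of an indecomposable injective left module $N$, and let $Q\leq A$ be the corresponding germ. Since $U$ is uniform, $Q\not\cong Q^2$. By (A3) and Proposition~\ref{p:countable}, $Q=X_\infty$ for a split flag $X$ of length $\omega$. The pair $X$, $X\oplus X$ is considered at some step $\alpha$, and it cannot be admissible there. So the germ over $A_\alpha$ which induces $Q$ has a line as a quotient. By (A1), $Q$ has a simple quotient. Dually, $U$ has a simple submodule, and $N\cong E(S)$. This proves (2).

The group algebra $A_{\cont}$ has $2^{\cont}$ ideals of codimension one, and these are pairwise comaximal. By faithful flatness, they generate proper right ideals of $A$. Hence $A$ has $2^{\cont}$ maximal right ideals. A simple module has at most $\cont$ elements, so it accounts for at most $\cont$ of them. Thus there are $2^{\cont}$ pairwise non-isomorphic simple right modules, and their injective hulls are pairwise non-isomorphic. Conversely, every indecomposable injective module is the hull of a cyclic module. This proves (3).
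\end{proof}

\begin{cor} \label{c:isolation} The left Ziegler spectrum of $A$ has Cantor--Bendixson rank $0$, but the isolation condition fails for it, and the m-dimension of the lattice of pp-formulas is undefined. The class $\Prod(E(S))$ consists of all algebraically compact left modules, and the closed point $E(S)$ is not $\Sigma$-algebraically compact.
\end{cor}

\begin{proof} Over a regular ring, each pp-formula in $n$ free variables for left modules defines the subgroup $eM^n$ for an idempotent matrix $e$. As $E(S)$ is faithful, its lattice of such subgroups is isomorphic to the lattice of finitely generated submodules of the right module $A^n$. By (A3), this lattice has no two-element interval. So there are no minimal pairs, the m-dimension is undefined, and $E(S)$ fails the descending chain condition on pp-definable subgroups. Finally, $E(S)$ is an injective cogenerator, so $\Prod(E(S))$ is the class of all injective left modules.
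\end{proof}

The cardinality in Theorem~\ref{t:main} cannot be lowered. The counting argument below may well be known to specialists, and we include it for completeness.

\begin{prop} \label{p:small} Every ring $R$ with $|R|<\cont$ satisfies the isolation condition.
\end{prop}

\begin{proof} Let $\mathbf X$ be closed and $\kappa=|R|+\aleph_0$. By \cite{H2} and \cite{K} (see also \cite[Chapter 12]{P2}), the points of $\mathbf X$ are the indecomposable injective objects of a locally coherent Grothendieck category, whose finitely presented objects form the opposite of the category of pp-pairs modulo $\mathbf X$. If the object $Y$ corresponds to $\varphi/\psi$, then $(\varphi/\psi)\cap\mathbf X=\{N\mid\Hom(Y,N)\neq0\}$. There are at most $\kappa$ pp-pairs, and at most $\kappa$ morphisms between them.

Suppose that $Y$ isolates a point $N$ which no minimal pair isolates. Then $Y$ has no simple finitely presented subquotient, so it contains a strictly increasing chain $\langle Y_q\mid q\in\mathbb Q\rangle$ of finitely presented subobjects. Let $S$ be a simple quotient of $Y$. Then $N$ is the injective hull of $S$.

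For $r\in\mathbb R$, use Zorn's lemma to choose $K_r\subseteq Y$ maximal subject to the condition that $Y_q\subseteq K_r$ if and only if $q\leq r$. Every larger subobject contains some $Y_q$ with $q>r$. Hence $Y/K_r$ is uniform, and its injective hull is $N$. So $Y/K_r$ contains $S$, and some $Y_q$ with $q>r$ maps into this copy of $S$. The kernel of the resulting morphism $Y_q\to S$ determines $r$. On the other hand, $S$ is a direct limit of at most $\kappa$ finitely presented objects, so $|\Hom(Y_q,S)|\leq\kappa$ for all $q$. Thus $\cont\leq\kappa$, a contradiction.
\end{proof}

\section{A Ziegler spectrum which is not sober}
\label{sec:sober}

Let $\Gamma$ be the quiver with vertex set $\omega_1$ and one arrow $a_{\alpha\beta}$ from $\alpha$ to $\beta$ whenever $\alpha<\beta$. Let $\Lambda$ be its path algebra over $k$ with a unit adjoined, so $|\Lambda|=\aleph_1$. We denote the vertex idempotents by $e_\alpha$, and compose paths so that $a_{\alpha\beta}=e_\alpha a_{\alpha\beta}e_\beta$. Consider the following condition on a left $\Lambda$-module $M$:
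\begin{equation} \tag{$*$} \bigoplus_{\beta>\alpha}e_\beta M\to e_\alpha M,\quad(y_\beta)\mapsto\sum_\beta a_{\alpha\beta}y_\beta,\quad\text{is injective for all }\alpha<\omega_1. \end{equation}

\begin{lem} \label{l:bounded} Let $M$ be an indecomposable algebraically compact left module which satisfies $(*)$ and $e_0M\neq0$. Then $e_\gamma M=0$ for all but countably many $\gamma$.
\end{lem}

\begin{proof} We first observe that any module $M''$ satisfying $(*)$ is flat. The algebra $\Lambda$ is the directed union of the subalgebras $\Lambda_s\cong k\times k\Gamma_s$, where $\Gamma_s$ is the full subquiver on a finite set $s$. As $\Gamma_s$ is finite and acyclic, $(*)$ implies that $M''$ is projective over $\Lambda_s$. Hence $M''=\varinjlim\Lambda\otimes_{\Lambda_s}M''$ is flat.

Pick $0\neq x\in e_0M$. Let $M'_\alpha\subseteq e_\alpha M$ be the least family of subspaces such that $x\in M'_0$ and, for every finitely supported family of elements $y_\beta\in e_\beta M$, $\beta>\alpha$,
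$$\sum_\beta a_{\alpha\beta}y_\beta\in M'_\alpha\quad\Longleftrightarrow\quad y_\beta\in M'_\beta\text{ for all }\beta.$$
Each ordinal $\beta<\omega_1$ has countably many predecessors, and by $(*)$ each element of $e_\alpha M$ has at most one expression as such a sum. So the submodule $M'=\bigoplus_\alpha M'_\alpha$ is countable.

By construction, $M/M'$ satisfies $(*)$. It is therefore flat, and $M'$ is pure in $M$. The pure-injective hull of $M'$ is a nonzero direct summand of $M$, so it equals $M$. A module is elementarily equivalent to its pure-injective hull. Hence $e_\gamma M=0$ whenever $M'_\gamma=0$.
\end{proof}

\begin{thm} \label{t:sober} There is an indecomposable injective right $\Lambda$-module $N$ such that the elementary dual of the closure of $N$ is not the closure of any point. In particular, the left Ziegler spectrum of $\Lambda$ is not sober, and elementary duality is not induced by a homeomorphism, even after identifying topologically indistinguishable points.
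\end{thm}

\begin{proof} Consider the right module with basis $\{c_\alpha\mid\alpha<\omega_1\}$, where $c_\alpha=c_\alpha e_\alpha$ and $c_\alpha a_{\alpha\beta}=c_\beta$. Each of its nonzero submodules contains $c_\beta$ for all large $\beta$. So it is uniform, and its injective hull $N$ is indecomposable. Clearly, $Ne_\gamma\neq0$ for all $\gamma$.

For fixed $\alpha$, the right ideals $a_{\alpha\beta}\Lambda\cong e_\beta\Lambda$ form a direct sum inside $e_\alpha\Lambda$. As $N$ is injective, the map $Ne_\alpha\to\bigoplus_{\beta\in s}Ne_\beta$ given by the arrows is onto for every finite set $s$ of vertices above $\alpha$. The cokernel of this map is defined by a pp-pair. The dual pair defines, on a left module $M$, the kernel of $\bigoplus_{\beta\in s}e_\beta M\to e_\alpha M$. Similarly, the pair defining $Ne_\gamma$ is dual to the pair defining $e_\gamma M$.

Let $\mathbf Y$ be the closed subset of the left spectrum dual to the closure of $N$. It is irreducible, because duality is an isomorphism between the lattices of open sets. By the preceding paragraph, all points of $\mathbf Y$ satisfy $(*)$, and $\mathbf Y$ meets each of the open sets $\{M\mid e_\gamma M\neq0\}$. A point with closure $\mathbf Y$ would belong to all these open sets, which contradicts Lemma~\ref{l:bounded}.
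\end{proof}

\end{document}
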